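# The Complexity of Testing Coverage Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coverage functions are among the most widely used submodular functions. We study how many values of a set function on $[m]$ are needed to decide whether it is a coverage function, or must be changed on many sets to become one. Chakrabarty and Huang conjectured that $2^{\Omega(m)}$ queries are necessary.

We prove this conjecture. The bound holds for adaptive testers with two-sided error, for integer values of $O(m)$ bits, and even at distance $1-2^{-\Omega(m)}$. The proof also gives a function whose restrictions to $2^{\Omega(m)}$ sets all extend to coverage functions, although it agrees with every coverage function on only an exponentially small fraction of its domain. We complement the lower bound with a tester that makes $2^{0.793m}$ queries. Finally, by a different argument, we show that exponentially many queries are needed even to test whether a multilinear polynomial has non-negative coefficients.

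## 1 Introduction

If a set function is far from every coverage function, how many of its values must we see before we can tell? A function $f:2^{[m]}\to\mathbb R_{\ge0}$ is a *coverage function* if there are subsets $A_1,\dots,A_m$ of a non-negatively weighted universe such that $f(T)$ is the weight of $\bigcup_{j\in T}A_j$. Algorithms in auctions, facility location and machine learning often assume this structure while accessing $f$ only through an oracle. Property testing asks whether the assumption can be checked.

The question is closely tied to *partial function extension*. The answers received by a tester form a partial function, and if no coverage function extends it, the tester can safely reject. Bhaskar and Kumar [1] showed that deciding extendibility is NP-complete. For testing, the issue is how large a partial function must be before it can fail to extend.

Chakrabarty and Huang [4] gave an efficient tester when the universe is small. For general coverage functions they proved an exponential lower bound under a non-standard distance, and left the usual Hamming distance open. Their conjecture, in the form recorded in [1], is that $2^{\Omega(m)}$ queries are required.

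**Our Contribution.** A function is *$\epsilon$-far* from a class if it differs from each member on at least $\epsilon2^m$ sets. A *tester* is a randomized adaptive algorithm that accepts members of the class and rejects $\epsilon$-far functions, each with probability at least $2/3$. Throughout, $m$ is sufficiently large, and we make no attempt to optimize constants.

Our main result proves the conjecture, even when the distance is exponentially close to 1.

**Theorem 1.** *There are two distributions on functions $2^{[m]}\to\{0,1,\dots,2^{4m}\}$ with the following properties. The first is supported on coverage functions. The second is supported on functions that are $(1-2^{-m/20000})$-far from coverage. No algorithm making at most $2^{m/100}$ queries distinguishes them with advantage more than $o(1)$.*

Submodularity can be tested with $2^{O(\sqrt m\log m)}$ queries for fixed $\epsilon$ [11]. Coverage is therefore harder to test than submodularity, as predicted in [4]. The same construction shows that local and global extendibility can disagree almost completely.

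**Theorem 2.** *There is a function $f:2^{[m]}\to\mathbb Z_{\ge0}$ such that every restriction of $f$ to at most $2^{m/100}$ sets extends to a coverage function, while no restriction to $2^{m-m/20000}$ or more sets does.*

The far functions in Theorem 1 all have this property. In particular, they are monotone and submodular.

For fixed $\epsilon$, the tester of [4] makes $O(ms)$ queries on universes of size $s$. A polynomial dependence on $s$ is unavoidable.

**Corollary 3.** *For large $k\le m$, more than $2^{k/100}$ queries are needed to distinguish coverage functions with universe size at most $2^k$ from functions that are $(1-2^{-k/20000})$-far from all coverage functions.*

On the other hand, a tester can skip all but an exponentially small part of the table.

**Theorem 4.** *For every fixed $\epsilon>0$, coverage can be tested with $3^{m/2+o(m)}\le2^{0.793m}$ queries.*

The proof of Theorem 1 uses the fact that the values of a coverage function bound the total weight of its universe. One might suspect that this normalization is the only source of hardness. To remove it, write any $g:2^{[m]}\to\mathbb R$ as $g(T)=\sum_{S\subseteq T}\hat g(S)$. Call $g$ *absolutely monotone* if all $\hat g(S)\ge0$, or equivalently if its discrete derivatives of all orders are non-negative. Up to complementing the argument, these functions are exactly the marginal values of one element in a coverage function.

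**Theorem 5.** *Testing absolute monotonicity of real-valued functions with $\epsilon=1/1000$ requires $2^{\Omega(m)}$ queries. For every fixed $\epsilon$, $2^{m/2+o(m)}$ queries suffice.*

The proof of Theorem 1 compares two scales of noise. On most sets, a bounded coverage function is exponentially close to a polynomial of degree below $m/2$. Tiny independent noise in the values therefore makes a function far from coverage. However, a Gaussian perturbation of the weights hides much larger noise from any $2^{m/100}$ queries. We show this by applying Jensen's formula to a polynomial built from the queries.

**Related Work.** According to [4], the problem of testing coverage was raised by Seshadhri, who attributed it to Nisan. Chakrabarty and Huang use Farkas' lemma to construct a function with no certificate of non-coverage smaller than $2^k$. Assuming a conjecture on the zeros of multilinear polynomials, they show that it is far in Hamming distance for $k=o(\sqrt m)$. We neither use nor settle that conjecture.

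Seshadhri and Vondrák [11] introduced submodularity testing on the hypercube and connected it with extension. Palit and Yoshida [7] recently proved lower bounds for that problem. Their hard instances, like ours, are exponentially small perturbations of functions in the class. Bhaskar and Kumar [2] test subadditive and XOS functions by reading all subsets of a random set, a step that our testers borrow.

Feldman and Kothari [6] approximate coverage functions by low-degree polynomials in order to learn them. Bounding a polynomial from below on a short arc is a technique of Borwein and Erdélyi [3], later used for population recovery [5, 8]. The proof of Theorem 5 also uses moment matching, as in [9], and a version of Russo's formula [10].

## 2 Preliminaries

We write $[E]$ for the indicator of a statement $E$. Every $f$ with $f(\emptyset)=0$ has a unique expansion in terms of its *$W$-coefficients* $w(S)$, $S\ne\emptyset$:
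$$f(T)=f_w(T):=\sum_{S:\,S\cap T\ne\emptyset}w(S),\qquad w(S)=\sum_{T:\,S\cup T=[m]}(-1)^{|S\cap T|+1}f(T).\tag{1}$$
The second sum has $2^{|S|}$ terms.

**Theorem 6** ([4]). *A function $f$ with $f(\emptyset)=0$ is a coverage function iff all its $W$-coefficients are non-negative. Its universe can be taken to be the sets $S$ with $w(S)>0$.*

For a real function $\ell$ on nonempty sets, define
$$\langle\ell,f\rangle=\sum_T\ell(T)f(T),\qquad L(S)=\sum_{T:\,S\cap T\ne\emptyset}\ell(T).$$
Then $\langle\ell,f_w\rangle=\sum_Sw(S)L(S)$. By Theorem 6 and Farkas' lemma, the restriction of $f$ to a family $\mathcal D$ of nonempty sets is extendible iff
$$\langle\ell,f\rangle\ge0\quad\text{for every $\ell$ supported on $\mathcal D$ with }L\ge0.\tag{2}$$

Both lower bounds use the following volume estimate. Proofs not given in the text appear in the appendix.

**Lemma 7.** *Let $u$ be uniform in a cube of side $\tau$ in $\mathbb R^t$, let $A$ be an affine subspace of dimension at most $k$, and let $0<\rho\le1$. Then $u$ is within $\ell_\infty$-distance $\rho\tau$ of $A$ with probability at most $7^t\rho^{t-k}$.*

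## 3 Coverage Extension and the Testing Lower Bound

In this section, let
$$Q=\lfloor2^{m/100}\rfloor,\qquad\tau=2^{-0.3m},\qquad\delta=2^{-m/20000}.$$
The first lemma says that a sparse combination of values cannot nearly cancel on all $W$-coefficients at once.

**Lemma 8.** *If $\ell$ is supported on at most $Q$ nonempty sets, then*
$$\sigma(\ell):=\Big(\sum_{S\ne\emptyset}4^{-|S|}L(S)^2\Big)^{1/2}\ge2^{-0.27m}\|\ell\|_1.$$

*Proof.* Assume $\ell\neq0$, and define $\ell(\emptyset)$ so that $\sum_T\ell(T)=0$. This leaves $L$ unchanged and does not decrease $\|\ell\|_1$. Now $\sum_T\ell(T)[S\cap T=\emptyset]$ equals $-L(S)$ for $S\ne\emptyset$, and equals $0$ for $S=\emptyset$.

Let $X$ maximize $|\ell(X)|$, and consider the polynomial
$$B(z)=\sum_T\ell(T)\,z^{|T\triangle X|}.$$
We have $|B(0)|\ge\|\ell\|_1/(Q+1)$, and $|B|\le\|\ell\|_1$ on the unit circle. Also,
$$z^{|T\triangle X|}=\prod_{i\in X}\big(1+(z-1)[i\notin T]\big)\prod_{i\notin X}\big(z+(1-z)[i\notin T]\big).$$
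For $|z|=1$ this expands as $\sum_Sc_S[S\cap T=\emptyset]$ with $|c_S|=|1-z|^{|S|}$.

On the arc $|\arg z|\le\pi/16$ we have $|1-z|\le1/5$. By Cauchy–Schwarz, on this arc
$$|B(z)|\le\sum_{S\ne\emptyset}5^{-|S|}|L(S)|\le1.16^{m/2}\sigma(\ell).$$
By Jensen's formula, $\log|B(0)|$ is at most the average of $\log|B|$ over the unit circle. The arc is $1/16$ of the circle, so
$$\frac{\|\ell\|_1}{Q+1}\le\big(1.16^{m/2}\sigma(\ell)\big)^{1/16}\,\|\ell\|_1^{15/16}.$$
Hence $\sigma(\ell)\ge1.16^{-m/2}(Q+1)^{-16}\|\ell\|_1$. The lemma follows since $\frac12\log_21.16+0.16<0.268$. ∎

Thus noise of size $\tau$ is negligible compared with $\sigma$. We next show that the same noise destroys coverage almost everywhere.

**Lemma 9.** *Fix $f_0:2^{[m]}\to[0,2(3/2)^m]$. Let $h(\emptyset)=0$, and let the other values $h(T)$ be independent and uniform in $[0,\tau]$. With probability $1-o(1)$, the following holds for every $f'$ that is a coverage function plus a non-negative constant: fewer than $\delta2^m$ sets $T$ satisfy $|f'(T)-f_0(T)-h(T)|\le2^{-m}$.*

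*Proof.* Call a set *small* if it has at most $0.495m$ elements, and *large* otherwise. By Hoeffding's inequality, there are at most $e^{-m/20000}2^m=o(\delta2^m)$ small sets. Let $V$ be the span of the functions $T\mapsto[S\cap T=\emptyset]$ for small $S$, including $S=\emptyset$.

Suppose some $f'$ violates the conclusion, and let $w'\ge0$ be the coefficients of its coverage part. Then the inequality holds on a family $G$ of at least $\delta2^m/2$ large sets.

A large set disjoint from a large set $S$ is obtained by deleting fewer than $0.01m$ elements from $[m]\setminus S$. There are at most $2^{0.081m}$ such sets, by the entropy bound on binomial sums. So for every large $S$,
$$\Pr_{T\in G}[S\cap T=\emptyset]\le2^{-0.918m}.\tag{3}$$
In particular, each large $S$ meets at least half the sets in $G$. Averaging $f'$ over $G$ gives
$$\sum_{S\text{ large}}w'(S)\le2\max_Gf'\le6(3/2)^m.$$

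Write $f'=P-R$, where $P\in V$ and
$$R(T)=\sum_{S\text{ large}}w'(S)[S\cap T=\emptyset]\ge0.$$
By (3) and $\log_2(3/2)<0.585$, the average of $R$ on $G$ is at most $6\cdot2^{-0.333m}$. Hence $R$ is at most twice this on half of $G$. It follows that on some family $I$ of $t=\lceil\delta2^m/4\rceil$ nonempty sets, $h$ is within $2^{-0.33m}=2^{-0.03m}\tau$ of a member of $V-f_0$.

Since $\dim V\le t/2$, Lemma 7 bounds the probability of this event for a fixed $I$ by $(7\cdot2^{-0.015m})^t$. There are at most $(4e/\delta)^t$ choices of $I$. The union bound is $(28e\cdot2^{-0.015m}/\delta)^t=o(1)$. ∎

We can now prove the main result.

*Proof of Theorem 1.* Let $Z_S$ be independent standard normal variables, and set $w(S)=2^{-|S|}(1+Z_S/m)$. Let $h$ be independent noise as in Lemma 9. Define
$$f_{\rm yes}=\lfloor2^{3m}f_w\rfloor,\qquad f_{\rm no}=\lfloor2^{3m}(f_w+h)\rfloor.$$

With probability $1-o(1)$, all $|Z_S|\le m/2$. Suppose this holds. Then $w(S)\ge2^{-|S|-1}$ and $0\le f_w\le2(3/2)^m$, so both functions have the stated range. By (1), rounding changes each $W$-coefficient by at most $2^m$, whereas $2^{3m}w(S)\ge2^{2m-1}$. So $f_{\rm yes}$ is a coverage function. By Lemma 9 with $f_0=f_w$, the function $f_{\rm no}$ is $(1-\delta)$-far from coverage with probability $1-o(1)$.

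It remains to show that the two functions are indistinguishable. It suffices to fix $h$ and a deterministic algorithm, and to give the algorithm unrounded access to $f_w$ or to $f_w+h$. We may assume its queries $T_1,T_2,\dots$ are distinct and nonempty.

Condition on the first $j-1$ answers, which determine $T_1,\dots,T_j$. Choose $\ell$ supported on these sets, with $\ell(T_j)=1$, so that $\langle\ell,f_w\rangle$ is uncorrelated with $f_w(T_1),\dots,f_w(T_{j-1})$. In both experiments the $j$th answer is conditionally normal, with variance
$$\operatorname{Var}\langle\ell,f_w\rangle=\sigma(\ell)^2/m^2.$$
The two conditional means differ by $\langle\ell,h\rangle$, and $|\langle\ell,h\rangle|\le\tau\|\ell\|_1$. By Lemma 8, the Kullback–Leibler divergence between the two conditional laws is
$$\frac{m^2\langle\ell,h\rangle^2}{2\sigma(\ell)^2}\le m^22^{-0.06m}.$$
By the chain rule, the divergence between the transcripts is at most $Qm^22^{-0.06m}=o(1)$. By Pinsker's inequality, their total variation distance is $o(1)$.

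Finally, condition each distribution on the events of probability $1-o(1)$ used above. This changes the advantage by $o(1)$. ∎

*Proof of Theorem 2.* Take any $f_{\rm no}$ from the conditioned distribution. No restriction to $\delta2^m$ sets is extendible, since $f_{\rm no}$ agrees with each coverage function on fewer sets than this.

For small restrictions, note that $f_{\rm no}(\emptyset)=0$ and $2^{-3m}f_{\rm no}=f_w+h'$ with $\|h'\|_\infty\le\tau$. Let $\ell$ be supported on at most $Q$ nonempty sets, with $L\ge0$. By Lemma 8,
$$\langle\ell,f_w+h'\rangle\ge\frac12\sum_S2^{-|S|}L(S)-\tau\|\ell\|_1\ge\frac{\sigma(\ell)}2-\tau\|\ell\|_1\ge0.$$
By (2), the restriction is extendible. ∎

*Proof of Corollary 3.* Apply Theorem 1 on $[k]$, and add $m-k$ elements that do not affect the values. The coverage instances have universe size less than $2^k$.

Suppose a coverage function agrees with a padded far instance on a $2^{-k/20000}$ fraction of sets. Then it also does so after some fixing of the added elements. Fixing elements turns it into a coverage function plus a non-negative constant, which Lemma 9 excludes. ∎

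## 4 A Tester for Coverage Functions

Define $w(S)$ for $\emptyset\ne S\ne[m]$ by (1). Möbius inversion gives
$$f([m]\setminus T)=f([m])-\sum_{\emptyset\ne S\subseteq T}w(S)\qquad(T\ne[m]).\tag{4}$$
All coefficients in this sum can be computed with $2^{|T|}$ queries. The tester must check both the signs of the relevant coefficients and their total weight.

*Proof of Theorem 4.* Let $r=\lfloor m/2+m^{2/3}\rfloor$, $k_0=\lceil\log_2m\rceil$ and $\eta=m^{-k_0}/2$. Call $T$ *typical* if $|T|\le r$. All but an $o(1)$ fraction of sets are typical. Call $S$ *medium* if $k_0<|S|\le r$.

Let $\pi(S)$ be the probability that a uniformly random set is typical and contains $S$. For $|S|=k$, double counting gives $\binom mk\pi(S)\le\binom rk$. The tester has three steps.

1. Compute $w(S)$ for $1\le|S|\le k_0$, and let $W$ be $f([m])$ minus their sum. Reject if $W$ or any of these coefficients is negative. Call a medium set $S$ *bad* if $w(S)\notin[0,m\pi(S)W]$.
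2. Estimate the fraction of sets that are typical and contain a bad set, to within $\epsilon/4$ with probability $0.99$. Reject if the estimate exceeds $\epsilon/2$.
3. Let $W'$ be the total weight of the medium sets that are not bad. Estimate the contribution of each size $k$ to $W'$ from $\lceil100m\binom rk/\eta^2\rceil$ uniformly random $k$-sets. Reject if the sum of the estimates exceeds $(1+\eta)W$. Otherwise accept.

Steps 1 and 2 use $2^{r+o(m)}$ queries. Step 3 uses $2^{o(m)}\sum_k\binom rk2^k=3^{m/2+o(m)}$ queries.

In Step 3, a sample of size $k$ contributes $\binom mkw(S)[S\text{ not bad}]$, which lies in $[0,m\binom rkW]$. So the estimate has mean $W'$ and variance at most $\eta^2WW'/100$. By Chebyshev's inequality, Step 3 rejects with probability at most $0.01$ if $W'\le W$, and at least $0.96$ if $W'>(1+2\eta)W$.

Suppose $f$ is a coverage function. Then Step 1 passes, and the medium sets have total weight at most $W$. Hence $W'\le W$ and $\sum_{S\text{ bad}}\pi(S)\le1/m$. The tester accepts with probability at least $0.98$.

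Conversely, suppose the tester accepts $f$ with probability more than $1/3$. Then Step 1 passes, the fraction in Step 2 is at most $3\epsilon/4$, and $W'\le(1+2\eta)W$. By averaging, some $k_0$-set $A$ is contained in sets carrying at least a $2\eta$ fraction of $W'$.

Keep the coefficients from Step 1, and those of the medium sets that are not bad and do not contain $A$. The retained medium sets have weight at most $(1-2\eta)(1+2\eta)W\le W$. Assign the rest of $W$ to the set $[m]$, and set all other coefficients to zero. This defines a coverage function $f'$ with $f'([m])=f([m])$.

By (4), $f'$ and $f$ agree at $[m]\setminus T$ whenever $T$ is typical and contains neither $A$ nor a bad set. They therefore differ on at most a $3\epsilon/4+2^{-k_0}+o(1)<\epsilon$ fraction of sets. ∎

## 5 Absolutely Monotone Functions

We now prove Theorem 5. For the upper bound, sample $O(1/\epsilon)$ typical sets $T$, compute $\hat g(S)$ for all $S\subseteq T$, and reject on finding a negative coefficient. This is sound because setting the negative coefficients to zero changes $g$ only on sets that contain one.

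For the lower bound, let $\epsilon=1/1000$ and $m=2n$. Odd $m$ is handled by adding an irrelevant element. Partition $[m]$ into pairs $P_1,\dots,P_n$. Let $\mathcal F$ be the family of sets that contain no $P_i$, and let $D=|\mathcal F|=3^n$. Call $S\in\mathcal F$ *long* if $|S|\ge n/2$. All but $o(D)$ members of $\mathcal F$ are long.

Let $\lambda=3+\sqrt{13}$. For each $T\subseteq[m]$, define $v_T\in\mathbb R^{\mathcal F}$ by $v_T(S)=\lambda^{|S|}[S\subseteq T]$, and let $q(T)=\|v_T\|_1$. Our instances are the functions $g_a(T)=\langle v_T,a\rangle$ for $a\in\mathbb R^{\mathcal F}$.

We need three lemmas. The first provides a non-negative distribution that imitates one with large negative values. The second says that a few queries cannot isolate a long coefficient. The third says that sparse changes to the values have few degrees of freedom on $\mathcal F$.

**Lemma 10.** *There are $K=O(n^2)$ and distributions $\nu_{\rm yes}$ on $[0,K]$ and $\nu_{\rm no}$ on $[-K,K]$ with the same first $4000$ moments and with mean in $[0,1]$. Moreover, $\nu_{\rm no}$ is an equal mixture of the uniform distribution on $[-n,n]$ and another distribution.*

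**Lemma 11.** *Let $\kappa=e^{-n/1500}$. If $v$ is a linear combination of at most $2^{n/400}/4$ vectors $v_T$, then $v(S)^2\le\kappa\|v\|_2^2$ for every long $S$.*

**Lemma 12.** *There is a family of $2^{O(D)}n^{D/10}$ subspaces of $\mathbb R^{\mathcal F}$, each of dimension at most $D/10$, with the following property. Suppose $h:2^{[m]}\to\mathbb R$ is nonzero on at most an $\epsilon$ fraction of sets, and $\hat h(S)\ge0$ for all $S\notin\mathcal F$. Then $(\lambda^{-|S|}\hat h(S))_{S\in\mathcal F}$ lies in one of these subspaces.*

*Proof of the lower bound in Theorem 5.* Set $a_S=1+Z_S/n+U_S$, where the $Z_S$ are independent standard normal variables. For long $S$, draw the $U_S$ independently from $\nu_{\rm yes}$ in one experiment and from $\nu_{\rm no}$ in the other. For all other $S$, let $U_S=0$. With probability $1-o(1)$, all $|Z_S|\le n/2$. In that case the first experiment gives an absolutely monotone function.

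*The experiments are indistinguishable.* Fix a deterministic algorithm making at most $2^{n/400}/4$ queries, a long $S$, and all entries of $U$ other than $U_S$. Let $\varphi(t)$ be the acceptance probability over $Z$ when $U_S=t$.

Each query reveals a linear function of $Y=Z+nt\,e_S$, where $e_S$ is a unit coordinate vector. Apply Gram–Schmidt to the queried vectors. This gives orthonormal vectors $u_j$, each determined by earlier answers, such that $y_j=\langle u_j,Y\rangle$ is conditionally normal with mean $nt\,u_j(S)$ and variance 1. Computing the likelihood ratio against $t=0$ gives
$$\varphi(t)=\mathbb E_{t=0}\big[[\text{accept}]\,e^{t\xi-t^2\zeta/2}\big],\qquad\xi=n\sum_ju_j(S)y_j,\quad\zeta=n^2\sum_ju_j(S)^2.$$
By Lemma 11, $\zeta\le\kappa n^2$.

This formula extends $\varphi$ to an entire function. For complex $t$, the modulus of the exponential is the likelihood ratio at $\operatorname{Re}t$, which has expectation 1, multiplied by $e^{(\operatorname{Im}t)^2\zeta/2}$. So $|\varphi(t)|\le2$ for $|t|\le R:=1/(n\sqrt\kappa)$.

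By Cauchy's estimates, on $[-K,K]$ the function $\varphi$ is within $4(K/R)^{4001}$ of its Taylor polynomial of degree $4000$. By Lemma 10, switching the law of $U_S$ changes the acceptance probability by at most $8(K/R)^{4001}$. Now switch the long coordinates one at a time. Since $K/R=O(n^3e^{-n/3000})$, the total change is at most $8\cdot3^n(K/R)^{4001}=o(1)$.

*The second experiment gives a far function.* By Lemma 11, $\sum_{S\text{ long}}v_T(S)^2\le\sqrt\kappa\,q(T)^2$. Hoeffding's inequality then gives
$$\Pr\big[\langle v_T,U-\mathbb EU\rangle>q(T)/2\big]\le\exp\big(-1/(8K^2\sqrt\kappa)\big).$$
By a union bound, with probability $1-o(1)$ we have $g_a(T)\le3q(T)$ for all $T$. Also with probability $1-o(1)$, the family $I_0$ of sets whose $U_S$ came from the uniform component has size at least $0.49D$.

Suppose these events hold, and an absolutely monotone $p$ agrees with $g_a$ outside a family $B$ of density at most $\epsilon$. Put $b_S=\lambda^{-|S|}\hat p(S)\ge0$ for $S\in\mathcal F$.

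Choose $T$ uniformly, and then choose $S\in\mathcal F$ with probability $v_T(S)/q(T)$. This experiment is independent across pairs and symmetric within each pair. By the choice of $\lambda$,
$$\Pr[S\cap P_i=\emptyset]=\frac14\Big(1+\frac2{1+\lambda}+\frac1{1+2\lambda}\Big)=\frac13.$$
So $S$ is uniform on $\mathcal F$. For $T\notin B$ we have $\mathbb E[b_S\mid T]\le p(T)/q(T)\le3$. By Markov's inequality, at most $(\epsilon+1/20)D$ sets have $b_S>60$.

Hence there is $I\subseteq I_0$ of size $\lceil0.4D\rceil$ on which $|U_S-(a_S-b_S)|\le60$. By Lemma 12 applied to $p-g_a$, the vector $a-b$ lies in one of the listed subspaces.

Given $I_0$, the entries of $U$ on $I_0$ are independent and uniform in $[-n,n]$. For a fixed $I$ and subspace, Lemma 7 with $\rho=30/n$ bounds the probability of such an approximation by $2^{O(D)}n^{-0.3D}$. Summing over the at most $2^D$ choices of $I$ and all the subspaces gives $2^{O(D)}n^{-D/5}=o(1)$. ∎

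**Remark.** For every fixed $0<\epsilon<1$, the query complexity of testing coverage is now $2^{\Theta(m)}$. The best constant in the exponent remains open. Our bounds place it between $0.01$ and $0.793$.

## A Appendix

### Proof of Lemma 7

Scale so that $\tau=1$. The event lies in the product of a ball of radius $\sqrt t$ parallel to $A$ and a ball of radius $\rho\sqrt t$ orthogonal to $A$. Comparison with the integral of $e^{-\|x\|^2/(2r^2)}$ shows that a $j$-dimensional ball of radius $r\sqrt t$ has volume at most $e^{t/2}(2\pi r^2)^{j/2}$. The product therefore has volume at most $(e\sqrt{2\pi})^t\rho^{t-k}\le7^t\rho^{t-k}$. ∎

### Proof of Lemma 10

Let $J=4000$, and let $m_j$ be the $j$th moment of the uniform distribution on $[-n,n]$. Then $m_1=0$ and $|m_j|\le n^j$. For $N\ge n$, solve the Vandermonde system
$$\sum_{i=1}^Jc_i\,i^j=m_jN^{-j}\qquad(1\le j\le J).$$
Each right-hand side is at most $(n/N)^2$ in absolute value. So $\sum_i|c_i|\le C(n/N)^2$ for a constant $C\ge1$.

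Take $N=CJn^2$ and $K=JN$. Let $\nu_{\rm yes}$ put mass $\max(c_i,0)/2$ at each $iN$, and the rest at $0$. Let $\nu_{\rm no}$ put mass $1/2$ uniformly on $[-n,n]$, mass $\max(-c_i,0)/2$ at each $iN$, and the rest at $0$. The system says that their first $J$ moments agree. The mean lies between $0$ and $JN\sum_i|c_i|\le1$. ∎

### Proof of Lemma 11

Let $v=\sum_T\ell_Tv_T$ and $d=n/400$. For $A\subseteq S$,
$$v(S\setminus A)=\lambda^{|S|-|A|}G(A),\qquad\text{where }G(A)=\sum_T\ell_T[S\setminus T\subseteq A].$$
Thus $G$ is a multilinear polynomial with at most $2^d/4$ monomials.

A uniformly random $R\subseteq S$ contains one of its monomials of degree above $d$ with probability at most $1/4$. Also, $|R|\ge n/4$ with probability at least $1/2$. So we can fix $R$ with $|R|\ge n/4$ such that $G$ has degree at most $d$ on subsets of $R$.

Let $A\subseteq R$ contain each element independently with probability $\rho=1/(1+\lambda^2)>1/45$. Each outcome $A$ has probability $(1-\rho)^{|R|}\lambda^{-2|A|}$. The orthonormal Fourier basis for this distribution satisfies $\chi_I(\emptyset)^2=\lambda^{-2|I|}$. By Cauchy–Schwarz,
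$$G(\emptyset)^2\le\mathbb E[G(A)^2]\sum_{I\subseteq R,\,|I|\le d}\lambda^{-2|I|}=\Pr[|A|\le d]\sum_{A\subseteq R}\lambda^{-2|A|}G(A)^2.$$
Since $\mathbb E|A|\ge n/180\ge2d$, the Chernoff bound gives $\Pr[|A|\le d]\le e^{-n/1440}\le\kappa$. Multiplying by $\lambda^{2|S|}$ completes the proof. ∎

### Proof of Lemma 12

Since $\mathcal F$ is closed under subsets, the vector in the lemma is a fixed linear image of $h|_{\mathcal F}$. It therefore suffices to find subspaces containing $h|_{\mathcal F}$. Let $B$ be the support of $h$, and let $\mu$ be the uniform measure on $2^{[m]}$.

An *$i$-square* consists of four sets that agree outside $P_i$. The $i$-square through $T$ has bottom $T\setminus P_i$ and top $T\cup P_i$. Write $\partial_iF(T)=F(T\cup P_i)-F(T\setminus P_i)$.

The alternating sum of $h$ on this square is $\sum_{P_i\subseteq S\subseteq T\cup P_i}\hat h(S)$, and all its terms are non-negative. Let $A_i$ be the family of sets $T$ for which it is nonzero. Then $A_i$ is upward closed. It is also a union of $i$-squares, each of which meets $B$. In particular $\emptyset\notin A_i$, since otherwise $\mu(B)\ge1/4$.

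*Step 1: a monotone potential.* Let $i_1,i_2,\dots$ be independent uniform indices in $[n]$, and put $T_r=T\setminus(P_{i_1}\cup\dots\cup P_{i_r})$. Define
$$M(T)=\Pr[T_r\in A_{i_r}\text{ for some }r\ge1].$$
This function is monotone. We claim that $\mathbb E_\mu M\le4\epsilon$.

Fix a sequence containing every index, as almost all sequences do. Let $E_r$ be the family of sets $T$ for which $r$ is the last time with $T_r\in A_{i_r}$. Membership in $E_r$ depends only on $T_r$, so $E_r$ is a union of $i_r$-squares. Also $E_r\subseteq A_{i_r}$. Hence $\mu(E_r)\le4\mu(B\cap E_r)$. The families $E_r$ are disjoint, and the claim follows.

Let $N(T)=|\{i:T\in A_i\}|$. Conditioning on $i_1$ gives
$$\sum_i\big(M(T)-M(T\setminus P_i)\big)=\sum_{i:\,T\in A_i}\big(1-M(T\setminus P_i)\big).$$
By monotonicity,
$$N(T)(1-M(T))\le\sum_i\partial_iM(T).\tag{5}$$
Let $H=\{T:M(T)\ge1/2\}$. This family is upward closed, and $\mu(H)\le8\epsilon$.

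*Step 2: few squares are costly.* Define a product measure $\mu_s$ as follows. In each pair, with probability $s$ choose uniformly among its four subsets, and otherwise choose uniformly among its three proper subsets. Thus $\mu_1=\mu$, and $\mu_0$ is uniform on $\mathcal F$.

Let $F\ge0$ be monotone. On an $i$-square, the average of $F$ over all four sets exceeds its average over the lower three by at least $\partial_iF/12$. Differentiating $\mathbb E_{\mu_s}F$ with respect to $s$ therefore shows that
$$\int_0^1\mathbb E_{\mu_s}\sum_i\partial_iF\,ds\le12\,\mathbb E_\mu F\qquad\text{and}\qquad\mathbb E_{\mu_0}F\le\mathbb E_\mu F.\tag{6}$$

Call an $i$-square *costly* in either of two cases: its top is in $H$ and its bottom is not, or it lies in $A_i$ and its top is not in $H$. Let $C(T)$ be the number of costly squares through $T$. By (5),
$$C(T)\le\sum_i\partial_i1_H(T)+2\sum_i\partial_iM(T).$$
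By (6), $\int_0^1\mathbb E_{\mu_s}C\,ds\le192\epsilon$.

*Step 3: recovering $h$ on $\mathcal F$.* Independently for each $i$, choose a uniform $s_i\in[0,1]$ and a uniform subset $O_i\subseteq P_i$. Order the pairs by increasing $s_i$. Let $Y_k$ consist of the sets $T$ with $T\cap P_i\ne O_i$ for the first $k$ pairs, and $T\cap P_i\ne P_i$ for the others. Then $|Y_k|=D$ and $Y_0=\mathcal F$.

If $P_i$ is the $k$th pair, the *squares of stage $k$* are the $D/3$ $i$-squares that meet $Y_k$. Each has three members in $Y_k$ and three in $Y_{k-1}$. Given $s_i=s$, a uniformly random such square is distributed outside $P_i$ according to $\mu_s$.

Mark the members of $Y_n\cap B$, the costly squares of every stage, and the members of $Y_0\cap H$. The expected number of marks is at most
$$\epsilon D+192\epsilon D/3+8\epsilon D=73\epsilon D<D/10.$$
Fix a choice with at most $D/10$ marks, and consider the following linear procedure.

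1. Give free values to the marked members of $Y_n$, and zero to the others.
2. For $k=n,\dots,1$, pass from $Y_k$ to $Y_{k-1}$, keeping the values on common members. Each square of stage $k$ contains at most one new member. Give it a free value if the square is marked. Otherwise give it the value that makes the alternating sum zero.
3. Overwrite the marked members of $Y_0$ with free values.

The possible outputs form a subspace of dimension at most $D/10$. This subspace depends only on the order, the sets $O_i$ and the marks.

Now choose each free value to be the corresponding value of $h$. We show by downward induction that the function on $Y_k$ agrees with $h$ outside $H$. This holds for $k=n$. For the inductive step, consider a new member outside $H$ in an unmarked $i$-square. The bottom of the square is outside $H$, since $H$ is upward closed. As the square is not costly, its top is outside $H$ and the square is not in $A_i$. So the other three values are correct and the alternating sum of $h$ is zero, which makes the new value correct. The last step corrects the values on $H$, and the output is $h|_{\mathcal F}$.

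There are at most $nD$ possible positions for marks. The number of subspaces is therefore at most
$$n!\,4^n\sum_{j\le D/10}\binom{nD}{j}\le n!\,4^n(10en)^{D/10}=2^{O(D)}n^{D/10}.\qquad∎$$
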